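\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\bD}{\mathbf\Delta}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\allowdisplaybreaks

\title{Large Data Scattering for the Noncommutative\\ Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the Moyal deformed nonlinear Schr\"odinger equation we construct wave operators on the whole Hilbert--Schmidt class, in every even dimension and for every smooth interaction. For repulsive interactions we prove that a finite energy solution of any mass scatters if its operator norm stays below an explicit threshold. Some threshold is necessary: every defocusing polynomial is a uniform limit of smooth defocusing interactions that admit localized time-periodic solutions.
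\end{abstract}

\section{Introduction}

For the classical nonlinear Schr\"odinger equation with a repulsive interaction of suitable growth, every finite energy solution is asymptotic to a free one, and every free solution occurs in this way \cite{GV,Nak}. Durhuus and Gayral \cite{DG} began the corresponding theory for the equation in which the pointwise product on $\R^{2d}$ is replaced by the Moyal product $\star_\theta$. They constructed wave operators for small data in a weighted space, excluding cubic terms when $d\le2$. They left open the case of general large data, the need for this exclusion, and the description of the ranges. We address these questions here, and then examine whether asymptotic completeness survives the deformation.

We use the operator formulation of \cite{DG}. Let $\cL_p$ be the Schatten classes over $L^2(\R^d)$, with norms $\|\cdot\|_p$, and let $\cH=\cL_2$. The Weyl map $W$ turns $\star_1$ into the operator product, and $(2\pi)^{d/2}W$ is unitary from $L^2(\R^{2d})$ onto $\cH$. With $\Delta=-\sum_{j=1}^{2d}\partial_j^2$, set
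\[
\nabla_j=W\partial_jW^{-1},\qquad \bD=W\Delta W^{-1}=2\sum_{k=1}^d[a_k^*,[a_k,\,\cdot\,]],\qquad U(t)=e^{-it\bD},
\]
where the $a_k$ are the annihilation operators. After a rescaling that absorbs $\theta$ into $F$, the equation is
\begin{equation}\label{nls}
i\partial_t\phi=\bD\phi+N(\phi),\qquad N(\phi)=\phi F(\phi^*\phi).
\end{equation}
\emph{Throughout, $d\ge1$ and $F:[0,\infty)\to\R$ is smooth with $F(0)=0$.} A constant term would only contribute a phase. By a \emph{solution} we mean a continuous map $\phi:\R\to\cH$ such that $\tilde\phi(t):=U(-t)\phi(t)$ satisfies
\begin{equation}\label{duh}
\tilde\phi(t)=\tilde\phi(t_0)-i\int_{t_0}^tU(-s)N(\phi(s))\,ds .
\end{equation}
Each initial value in $\cH$ determines a unique solution, and its mass $\|\phi(t)\|_2^2$ is constant. The solution \emph{scatters forward} (\emph{backward}) if $\tilde\phi(t)$ converges in $\cH$ as $t\to+\infty$ ($t\to-\infty$).

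We start from the exact decay rate of the free evolution.

\begin{theorem}\label{th1}
For all $t\in\R$ and $\phi\in\cL_1$,
\[
\|U(t)\phi\|_\op\le(1+4t^2)^{-d/2}\|\phi\|_1 ,
\]
and the constant is optimal for every $t$.
\end{theorem}

The rate obtained in \cite{DG} is $|t|^{-d/2}$. For matrix elements in the oscillator basis, the sharp bound is due to Kostenko and Teschl \cite{KT} in the diagonal case and to Koornwinder, Kostenko and Teschl \cite[Theorem~6.1]{KKT} in general. Theorem~\ref{th1} is a basis-free form of their bound, and Section~\ref{secdecay} contains a short proof. Strichartz estimates on Moyal spaces go back to Zhao \cite{Zhao}. See \cite{McD} for the Cauchy problem and \cite{KS} for the linearization around solitons.

Let $\cE=WH^1(\R^{2d})$ be the energy space, with $\|\phi\|_\cE^2=\|\phi\|_2^2+\|\nabla\phi\|_2^2$. As in \cite{DG}, let $\cH_\alpha$ be the space with squared norm $\sum_{m,n}(1+|m-n|)^{2\alpha}|\phi_{mn}|^2$, where $\phi_{mn}$ are the matrix elements in the oscillator basis.

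\begin{theorem}\label{th2}
\begin{itemize}
\item[a)] For every $\phi_\pm\in\cH$ there is exactly one solution $\phi^\pm$ with
\begin{equation}\label{asym}
\|\phi^\pm(t)-U(t)\phi_\pm\|_2\to0\qquad\text{as }t\to\pm\infty .
\end{equation}
The wave operators $\Omega_\pm:\phi_\pm\mapsto\phi^\pm(0)$ are norm preserving homeomorphisms of $\cH$ onto open subsets of $\cH$.
\item[b)] We have $\Omega_\pm\cE=\cE\cap\Omega_\pm\cH$, and for $\phi_\pm\in\cE$ the convergence \eqref{asym} holds in $\cE$. If $F$ is a polynomial, the same is true with $\cH_\alpha$ in place of $\cE$, for every $\alpha\ge0$.
\item[c)] A solution scatters forward if and only if $\int_0^\infty\|\phi(t)\|_4^4\,dt<\infty$. If $d\ge2$ or $F'(0)=0$, this is equivalent to $\|\phi(t)\|_\op\to0$ as $t\to+\infty$.
\end{itemize}
\end{theorem}

Thus none of the hypotheses of \cite[Theorem~3]{DG}, namely smallness, $\alpha>2d$, a decay rate for $U(t)\phi_\pm$, and $F'(0)=0$ for $d\le2$, is needed for the existence of wave operators. We do not study the auxiliary decay norm used there. The proof, in Section~\ref{secwave}, is a standard use of Strichartz estimates.

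Our main results concern completeness, for which we know of no earlier large data result. Put
\[
G(s)=\int_0^sF,\qquad E(\phi)=\|\nabla\phi\|_2^2+\Tr G(\phi^*\phi).
\]
As in the classical theory, we call $F$ \emph{repulsive} if $sF(s)\ge G(s)$ for all $s\ge0$. Every nondecreasing $F$ is repulsive. For repulsive $F$ the function $G(s)/s$ is nondecreasing, so $G\ge0$, $F\ge0$ and $F'(0)\ge0$. With $f(x)=xF(x^2)$ and its primitive $g(x)=\frac12G(x^2)$, define $k(x,x)=0$ and
\begin{equation}\label{kappa}
k(x,y)=\frac1{x-y}\left(\frac{f(x)+f(y)}2-\frac{g(x)-g(y)}{x-y}\right),\qquad
\kappa(r)=\sup_{|x|,|y|\le r}|k(x,y)| .
\end{equation}

\begin{theorem}\label{th3}
Let $F$ be repulsive and let $\kappa(r)<1$.
\begin{itemize}
\item[a)] Every solution with $\phi(0)\in\cE$ and $\|\phi(t)\|_\op\le r$ for all large $t$ scatters forward, with convergence in $\cE$.
\item[b)] Both $\Omega_+$ and $\Omega_-$ map $\{\phi\in\cE:\|\nabla\phi\|_2^2<G(r^2)\}$ bijectively onto $\{\phi\in\cE:E(\phi)<G(r^2)\}$. Hence the scattering operator $S=\Omega_+^{-1}\Omega_-$ is a bijection of the first set.
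\end{itemize}
\end{theorem}

No symmetry and no bound on the mass are assumed. For the cubic equation $F(s)=\theta s$, $\theta>0$, one finds $k(x,y)=\theta(x^2-y^2)/4$. So a finite energy solution scatters forward unless $\limsup_{t\to\infty}\theta\|\phi(t)\|_\op^2\ge4$, and every solution with $E<8/\theta$ scatters. For $d=1$, in the original variables, every $H^1$ solution of $i\partial_t\varphi=\Delta\varphi+\varphi\star_\theta\bar\varphi\star_\theta\varphi$ with
\[
\int_{\R^2}|\nabla\varphi|^2+\tfrac12|\bar\varphi\star_\theta\varphi|^2<\frac{16\pi}\theta
\]
therefore scatters in both directions.

In general $k(x,y)=\frac12(x-y)^{-2}\int_y^x(2s-x-y)f'(s)\,ds$, so $\kappa(r)$ is at most one eighth of the oscillation of $f'$ on $[0,r]$. For the saturable interaction $F(s)=\theta s/(1+s)$ this gives $\kappa\le9\theta/64$. When $0<\theta\le7$, asymptotic completeness thus holds on all of $\cE$.

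Theorem~\ref{th3} is proved in Sections~\ref{secweak} and~\ref{secvirial}. We follow the compactness and rigidity scheme of Kenig and Merle \cite{KM}, with the reduction to zero momentum of \cite{DHR}. For $d=1$ the classical cubic equation appears at large scales, and we invoke Dodson's theorem \cite{Do}, as was done for the Klein--Gordon equation in \cite{KSV}. The new ingredient is a virial inequality, Lemma~\ref{virial}. Dilations do not preserve the Moyal product, and $k$ measures the resulting error exactly.

One would expect the bound on the operator norm to be removable, since the classical theorem has no such condition. It is not removable, even for nondecreasing $F$.

\begin{theorem}\label{th4}
Let $F_0$ be a nonconstant real polynomial, nondecreasing on $[0,\infty)$, with $F_0(0)=0$. For every $d\ge1$ and $\delta>0$ there is a smooth nondecreasing $F$ with $F(0)=0$ and $\sup_{s\ge0}|F(s)-F_0(s)|\le\delta$ for which \eqref{nls} has a nonzero time-periodic solution with Schwartz symbol. In particular, asymptotic completeness in $\cE$ fails for this $F$.
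\end{theorem}

The solitary waves of \cite[Theorem~1]{DG} require $F$ to be negative somewhere. The solution constructed in Section~\ref{secdiag} is of a different kind. Its dominant frequency lies inside the continuous spectrum of $\bD$, and the radiation it would emit is cancelled exactly.

\begin{remark}
Theorem~\ref{th4} does not decide completeness at large amplitude for $F_0$ itself, and that question remains open. The theorem shows that a proof would have to use more than monotonicity and the size of the interaction. We do not claim that the threshold $\kappa(r)<1$ is optimal.
\end{remark}

\section{Decay of free solutions and norm inequalities}\label{secdecay}

\begin{proof}[Proof of Theorem~\ref{th1}]
On integral kernels, $\bD$ is the sum of the commuting operators $|x-y|^2$ and $-(\partial_x+\partial_y)^2$. By the singular value decomposition and density, it suffices to bound
\[
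I=(4\pi it)^{-d/2}\iiint e^{-it|x-y|^2+i|z|^2/4t}\,u_1(x)v_1(y)\,u_2(x-z)v_2(y-z)\,dx\,dy\,dz
\]
for $t\ne0$ and Schwartz functions $u_i,v_i$ of unit $L^2$ norm. Substitute $z=x+y-s$. The amplitude becomes $A_s(x)B_s(y)$, where
\[
A_s(x)=u_1(x)v_2(s-x),\qquad B_s(y)=v_1(y)u_2(s-y).
\]
The phase becomes $(2t+\frac1{2t})\,x\cdot y$ plus a function of $(s,x)$ and a function of $(s,y)$. Plancherel's theorem at fixed $s$, followed by the Cauchy--Schwarz inequality in $s$, gives
\[
|I|\le(4\pi|t|)^{-d/2}\left(\frac{4\pi|t|}{1+4t^2}\right)^{d/2}\int\|A_s\|_{L^2}\|B_s\|_{L^2}\,ds\le(1+4t^2)^{-d/2}.
\]
The projection $P_0$ onto the oscillator ground state has symbol $2^de^{-|x|^2}$. Hence $\langle P_0,U(t)P_0\rangle=(1+2it)^{-d}$, and the bound is attained.
\end{proof}

The regrouping of variables in this proof is a form of the duality between two-mode squeezers and beam splitters in quantum optics \cite{CJ}.

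\begin{lemma}\label{strich}
Let $q=4$, or let $q=3$ and $d\ge2$. For every interval $I$ and every $t_0$ in its closure in $[-\infty,\infty]$,
\begin{gather*}
\|U(t)\phi\|_{L^q(\R;\cL_q)}\le C\|\phi\|_2,\\
\Big\|\int_IU(-s)h(s)\,ds\Big\|_2+\Big\|\int_{t_0}^tU(t-s)h(s)\,ds\Big\|_{L^q(I;\cL_q)}\le C\|h\|_{L^{q'}(I;\cL_{q'})} .
\end{gather*}
\end{lemma}

\begin{proof}
Interpolating Theorem~\ref{th1} with unitarity gives
\[
\|U(t)\|_{\cL_{q'}\to\cL_q}\le(1+4t^2)^{-d(1/2-1/q)}\le|t|^{-2/q}.
\]
The Hardy--Littlewood--Sobolev inequality yields the bound on the last term, also when the integral is taken over all of $I$. The other two bounds follow by the $TT^*$ argument.
\end{proof}

\begin{lemma}\label{nonlin}
If $\|\phi\|_\op,\|\psi\|_\op\le M$, then, with $C$ depending only on $M$ and $F$,
\[
\|N(\phi)-N(\psi)\|_2\le C\|\phi-\psi\|_2,\qquad
\|N(\phi)-N(\psi)\|_{4/3}\le C(\|\phi\|_4+\|\psi\|_4)^2\|\phi-\psi\|_4 .
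\]
\end{lemma}

\begin{proof}
On $[0,M^2]$ write $F(s)=sF_1(s)$ with $F_1\in C_c^\infty(\R)$. For self-adjoint $A,B$ we have $\|e^{isA}-e^{isB}\|_p\le|s|\,\|A-B\|_p$. Fourier inversion then gives $\|F_1(\phi^*\phi)-F_1(\psi^*\psi)\|_p\le C\|\phi-\psi\|_p$. Now apply H\"older's inequality to $N(\phi)=\phi\phi^*\phi F_1(\phi^*\phi)$, replacing one factor at a time.
\end{proof}

Finally, we record the symmetries. Let $X_1,\dots,X_{2d}$ be the position and momentum operators on $L^2(\R^d)$, and let $j'=j\pm d$ be the index conjugate to $j$. Then
\begin{equation}\label{comm}
[X_j,\phi]=\pm i\nabla_{j'}\phi,\qquad
\nabla_l\big(b(X_j)\phi\big)=\delta_{jl}\,b'(X_j)\phi+b(X_j)\nabla_l\phi
\end{equation}
for smooth $b$ that is bounded together with its derivatives. Let $\tau_z$, $\mu_\xi$ and $D_\lambda$ be the unitaries on $\cH$ that send the symbol $h(x)$ to $h(x-z)$, $e^{i\xi\cdot x}h(x)$ and $\lambda^{-d}h(x/\lambda)$, respectively.

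Both $\tau_z$ and $\mu_\xi$ have the form $\phi\mapsto u\phi v$ with Weyl unitaries $u,v$. So they commute with $N$ and preserve all Schatten norms. The same holds for $U(t)\mu_\xi U(-t)$, which equals $\tau_{2t\xi}\mu_\xi$ up to a phase. Consequently, if $\phi$ is a solution, so are $\tau_z\phi(t)$ and the Galilean transform $U(t)\mu_\xi\tilde\phi(t)$. Since $\phi(-t)^*$ is a solution too, we need only treat $t\to+\infty$.

\section{Existence of wave operators for arbitrary data}\label{secwave}

By Lemma~\ref{nonlin}, equation \eqref{duh} is an ordinary differential equation in $\cH$ whose right-hand side is Lipschitz on bounded sets. Since $\langle\phi,N(\phi)\rangle$ is real, the mass is conserved and solutions are global, as in \cite{DG}.

Write $Y(I)=L^4(I;\cL_4)$. Every solution lies in $Y(I)$ when $I$ is bounded. Lemmas~\ref{strich} and~\ref{nonlin} give
\begin{equation}\label{cauchy}
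\|\tilde\phi(t')-\tilde\phi(t)\|_2\le C\|\phi\|_{Y([t,t'])}^3 .
\end{equation}
So if $\phi\in Y(I)$, then $\tilde\phi$ extends continuously to any infinite endpoint of $I$. In the next two lemmas $I$ is a closed subinterval of $[-\infty,\infty]$ and $t_0\in I$.

\begin{lemma}\label{stab}
Let $\phi,\psi$ be solutions of norm at most $M$ for which $\tilde\phi(t_0)$ and $\tilde\psi(t_0)$ exist.
\begin{itemize}
\item[a)] There is $\eta_0=\eta_0(M)>0$ such that, if one of $\|\phi\|_{Y(I)}$ and $\|U(t)\tilde\phi(t_0)\|_{Y(I)}$ is at most $\eta_0$, then each is at most twice the other.
\item[b)] Suppose $\|\phi\|_{Y(I)}\le A$, and let $\epsilon=\|\tilde\psi(t_0)-\tilde\phi(t_0)\|_2$ be sufficiently small in terms of $A$ and $M$. Then
\[
\|\psi-\phi\|_{Y(I)}+\sup_I\|\tilde\psi-\tilde\phi\|_2\le C(A,M)\,\epsilon .
\]
\end{itemize}
\end{lemma}

\begin{proof}
For finite $t_0$, the two norms in a), taken over a bounded subinterval $I'\ni t_0$, differ by at most $C\|\phi\|_{Y(I')}^3$. Continuity in the endpoints of $I'$ gives a). For infinite $t_0$, apply this to finite times tending to $t_0$ and decrease $\eta_0$.

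For b), suppose first that $A$ is small. By a), $\|\psi\|_{Y(I)}\le4A+C\epsilon$. The left-hand side is at most $C\epsilon+C(A+\epsilon)^2\|\psi-\phi\|_{Y(I)}$, and the last term can be absorbed. In general, divide $I$ into a bounded number of intervals on which $\phi$ has small $Y$ norm, and iterate.
\end{proof}

\begin{lemma}\label{reg}
If $\phi\in Y(I)$ is a solution and $\tilde\phi(t_0)\in\cE$, then $\tilde\phi\in C(I;\cE)$. For polynomial $F$ the same holds with $\cH_\alpha$ in place of $\cE$.
\end{lemma}

\begin{proof}
Lemma~\ref{stab}b) with $\psi=\tau_z\phi$ gives $\|\tau_z\phi-\phi\|_{Y(I)}\le C|z|$ for small $z$. Hence
\[
\|(\tau_z-1)(\tilde\phi(t')-\tilde\phi(t))\|_2\le C|z|\,\|\phi\|^2_{Y([t,t'])},
\]
which proves the first claim.

Now let $N$ have degree $q$ and let $\alpha>0$. After subdividing $I$ we may assume that $\eta=\|\phi\|_{Y(I)}$ is as small as we wish. Choose a smooth $\chi$ equal to $1$ on the unit ball and supported in the ball of radius $2$. Put $L_j=(2q)^j$, and let $\Pi_j$ multiply $\phi_{mn}$ by $\chi((m-n)/L_j)$. The $\Pi_j$ are averages of the conjugations by $\exp(i\sum s_ka_k^*a_k)$ against measures of bounded total variation. They therefore commute with $U(t)$ and are uniformly bounded on each $\cL_p$. The norm of $\cH_\alpha$ is equivalent to
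\[
\|\phi\|_2+\Big(\sum_jL_j^{2\alpha}\|(1-\Pi_j)\phi\|_2^2\Big)^{1/2}.
\]
Since $(1-\Pi_{j+1})N(\Pi_j\phi)=0$, the numbers $x_j=\|(1-\Pi_j)\phi\|_{Y(I)}$ satisfy
\[
x_{j+1}\le C\|(1-\Pi_{j+1})\tilde\phi(t_0)\|_2+C\eta^2x_j .
\]
If $C\eta^2(2q)^\alpha\le\frac12$, it follows that $(L_j^\alpha x_j)\in\ell^2$. The estimate
\[
\|(1-\Pi_{j+1})(\tilde\phi(t')-\tilde\phi(t))\|_2\le C\|\phi\|^2_{Y([t,t'])}\,x_j
\]
then proves the second claim.
\end{proof}

\begin{lemma}\label{cons}
For solutions in $\cE$, the energy $E$ and the momenta $\im\langle\phi,\nabla_j\phi\rangle$ are conserved.
\end{lemma}

\begin{proof}
The functional $\Tr G(\phi^*\phi)$ is translation invariant and has gradient $2N(\phi)$ on $\cH$. Thus $\re\langle N(\phi),\nabla_j\phi\rangle=0$, which gives conservation of momentum.

By Lemma~\ref{nonlin} applied to translates, $N$ is bounded on bounded subsets of $\cE$. For $\psi=\mathbf 1_{[0,L]}(\bD)\phi$ we have $\frac d{dt}E(\psi)=2\re\langle N(\psi)-N(\phi),\dot\psi\rangle$. As $L\to\infty$, the first factor tends to zero weakly in $\cE$ and the second converges strongly in the dual space. Both are locally bounded in time, so dominated convergence shows that $E(\phi)$ is constant.
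\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
If $\phi\in Y([0,\infty))$, then $\phi$ scatters forward by \eqref{cauchy}. Conversely, if $\tilde\phi(\infty)$ exists, Lemma~\ref{stab}a) applies on $[T,\infty]$ for large $T$. This proves the first statement of c).

Given $\phi_+$ and a small $\eta$, choose $T$ with $\|U(t)\phi_+\|_{Y([T,\infty))}\le\eta$. Consider the continuous functions on $[T,\infty)$ with $\|\phi\|_Y\le2\eta$ and $\sup\|\phi\|_2\le\|\phi_+\|_2+1$. By Lemmas~\ref{strich} and~\ref{nonlin}, the map
\[
\phi\mapsto U(t)\phi_++i\int_t^\infty U(t-s)N(\phi(s))\,ds
\]
is a contraction of this set for the sum of the two norms. Its fixed point extends to a global solution satisfying \eqref{asym}. Lemma~\ref{stab}b) with $t_0=\infty$ gives uniqueness and the continuity of $\Omega_+$. With $t_0=0$ it shows that the range is open and that $\Omega_+^{-1}$ is continuous. Together with conservation of mass, this proves a). Part b) follows from Lemma~\ref{reg}.

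Theorem~\ref{th1} and the density of $\cL_1$ in $\cH$ show that scattering implies $\|\phi(t)\|_\op\to0$. Conversely, suppose $\|\phi(t)\|_\op\le\epsilon$ for $t\ge T$. If $F'(0)=0$, then $\|N(\phi)\|_{4/3}\le C\epsilon^2\|\phi\|_4^3$. Hence $y=\|\phi\|_{Y([T,T'])}$ satisfies $y\le C\|\phi\|_2+C\epsilon^2y^3$, and for small $\epsilon$ it stays bounded as $T'\to\infty$. If $d\ge2$, use $\|N(\phi)\|_{3/2}\le C\epsilon\|\phi\|_3^2$ and the case $q=3$ of Lemma~\ref{strich} in the same way, and conclude with $\|\phi\|_4^4\le\epsilon\|\phi\|_3^3$.
\end{proof}

\section{Weak limits of non-scattering solutions}\label{secweak}

The goal of this section is to show that failure of scattering passes to a suitable weak limit.

\begin{proposition}\label{weakprop}
Assume $F'(0)\ge0$. Let $\phi_n$ be solutions with $\sup_{n,t}\|\phi_n(t)\|_\cE\le K$, none of which scatters forward. After passing to a subsequence, there are $t_n\ge0$, $z_n\in\R^{2d}$ and a solution $\psi$ that does not scatter forward, such that
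\[
\tau_{-z_n}\phi_n(t_n+t)\rightharpoonup\psi(t)\quad\text{in $\cE$, for every }t\in\R .
\]
Moreover, either all $t_n$ vanish or $\psi$ scatters backward.
\end{proposition}

Let $\cG$ be the group of unitaries $\Gamma=e^{i\vartheta}U(-t)\tau_z\mu_\xi D_\lambda$. It acts on operators and, through $W$, on symbols. We call $t=t(\Gamma)$ the time and $\lambda=\lambda(\Gamma)$ the scale of $\Gamma$. They satisfy
\[
\lambda(\Gamma\Gamma')=\lambda(\Gamma)\lambda(\Gamma'),\qquad t(\Gamma\Gamma')=t(\Gamma)+\lambda(\Gamma)^2t(\Gamma').
\]
A sequence that leaves every compact subset of $\cG$ tends to zero in the weak operator topology; see \cite{KV}. Two sequences in $\cG$ are called \emph{equivalent} if $\Gamma_n^{-1}\Gamma_n'$ converges in $\cG$, and \emph{orthogonal} if it leaves every compact set.

We use the following three results about functions on $\R^2$.
\begin{itemize}
\item[(A)] \cite{MV,KV} A bounded sequence $h_n$ in $L^2$ has a subsequence with decompositions $h_n=\sum_{j\le J}\Gamma_n^jh^j+r_n^J$, where $\Gamma_n^j\in\cG$, $(\Gamma_n^j)^{-1}h_n\rightharpoonup h^j$, and
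$\lim_J\limsup_n\|e^{-it\Delta}r_n^J\|_{L^4(\R^3)}=0$.
\item[(B)] \cite{B98} If $\hat h_1$ is supported in $|\xi|\le R_1$ and $\hat h_2$ in $|\xi|\ge R_2$, then
\[
\|e^{-it\Delta}h_1\cdot e^{-it\Delta}h_2\|_{L^2(\R^3)}\le C(R_1/R_2)^{1/2}\|h_1\|_{L^2}\|h_2\|_{L^2}.
\]
\item[(C)] \cite{CW,Do} Let $a\ge0$, and let $v\in L^\infty_tL^2_x\cap L^4_{t,\mathrm{loc}}L^4_x$ solve the integral form of $i\partial_tv=\Delta v+a|v|^2v$ on an interval. Then $v$ is the restriction of a solution in $C(\R;L^2)$ of constant norm, for which $e^{it\Delta}v(t)$ converges in $L^2$ as $t\to\pm\infty$.
\end{itemize}
We also need the inequality
\begin{equation}\label{band}
\|Wh\|_4\le C_R\|h\|_{L^4(\R^{2d})}\qquad\text{if $\hat h$ is supported in }|\xi|\le R .
\end{equation}
To see this, let $\chi$ be a Schwartz function. The map $h\mapsto W(\chi*h)$ is bounded from $L^2$ to $\cH$ and, by the Calder\'on--Vaillancourt theorem, from $L^\infty$ to the bounded operators. Interpolation gives \eqref{band}.

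\begin{lemma}\label{weakflow}
If $\phi_n\rightharpoonup\phi$ in $\cE$, then $\phi_n\to\phi$ and $\phi_n^*\to\phi^*$ in the strong operator topology. Every sequence of solutions bounded in $L^\infty(\R;\cE)$ has a subsequence that converges weakly in $\cE$, locally uniformly in time, to a solution.
\end{lemma}

\begin{proof}
For a Schwartz vector $u$, the vectors $X_j\phi_nu=[X_j,\phi_n]u+\phi_nX_ju$ are bounded by \eqref{comm}. The harmonic oscillator has compact resolvent, so the weakly convergent sequence $\phi_nu$ converges in norm. The same applies to $\phi_n^*$.

It follows that $N(\phi_n)\to N(\phi)$ in the strong operator topology, and hence weakly in $\cH$. For solutions, the functions $\tilde\phi_n$ are uniformly Lipschitz with values in $\cH$. We may thus apply the Arzel\`a--Ascoli theorem and pass to the limit in \eqref{duh}.
\end{proof}

\begin{lemma}\label{conc}
Given $K,\eta>0$, there is $c>0$ with the following property. If $\|\phi\|_\cE\le K$ and $\|U(t)\phi\|_{Y(I)}\ge\eta$ on a compact interval $I$, then some $\Gamma\in\cG$ satisfies
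\[
t(\Gamma)\in I,\qquad 1\le\lambda(\Gamma)^2\le|I|/c,\qquad|\langle\Gamma P_0,\phi\rangle|\ge c .
\]
If $d\ge2$, one can take $\lambda(\Gamma)=1$.
\end{lemma}

\begin{proof}
It suffices to show that every sequence of such pairs $(Wh_n,I_n)$ has a subsequence for which a single $c$ works. Note that $|I_n|\ge\eta^4/K^4$. Let $\Pi$ be a smooth cutoff to frequencies of size at most $R$. The complementary part has $Y$ norm at most $CK/R$. For a large fixed $R$, inequality \eqref{band} therefore bounds $\|\Pi e^{-it\Delta}h_n\|_{L^4(I_n\times\R^{2d})}$ from below.

If $d\ge2$, the classical Strichartz estimate bounds the same functions in $L^{2+2/d}$, and $2+2/d<4$. Their suprema on $I_n\times\R^{2d}$ are thus bounded below. So there are $t_n\in I_n$ and $z_n$ such that, with $\Gamma_n=U(-t_n)\tau_{z_n}$, a subsequence of $\Gamma_n^{-1}h_n$ has a nonzero weak limit.

If $d=1$, then (A) provides, along a subsequence, $\Gamma_n$ and $h\ne0$ such that $\Gamma_n^{-1}h_n\rightharpoonup h$ and $\|e^{-it\Delta}h\|_{L^4(I_n'\times\R^2)}$ is bounded below. Here $I_n'=\lambda(\Gamma_n)^{-2}(I_n-t(\Gamma_n))$. Along a further subsequence, the $I_n'$ contain a fixed interval of positive length. Multiplying $\Gamma_n$ on the right by $U(-s)$, with $s$ in this interval, we obtain $t(\Gamma_n)\in I_n$ and $\lambda(\Gamma_n)^2\le C|I_n|$. The scales are bounded below, since otherwise the $H^1$ bound would force $h=0$. After right multiplication by a fixed dilation, they are at least $1$.

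In both cases we finally multiply on the right by a fixed $\tau_z\mu_\xi$, chosen so that the weak limit is not orthogonal to $P_0$. This is possible because the translates and modulations of a Gaussian span a dense subspace.
\end{proof}

\begin{lemma}\label{large}
Let $d=1$ and $\lambda_n\to\infty$, and let $I$ be a compact interval. Suppose that $\phi_n$ are solutions with $\|\phi_n\|_2+\|\phi_n\|_{Y(\lambda_n^2I)}\le A$, and that the symbols $v_n(s)$ of $D_{\lambda_n}^{-1}\phi_n(\lambda_n^2s)$ converge weakly in $L^2$ to $v(s)$ for every $s\in I$. Then $v\in L^4(I\times\R^2)$, and $v$ solves the integral form of $i\partial_sv=\Delta v+F'(0)|v|^2v$.
\end{lemma}

\begin{proof}
In the rescaled variables the product is $\star_n:=\star_{\lambda_n^{-2}}$. On the Fourier side it is a convolution with a unimodular factor that tends to $1$ pointwise. Let $\Pi_R$ be a smooth cutoff equal to $1$ for rescaled frequencies $|\xi|\le R$ and supported in $|\xi|\le2R$. As an average of translations, it is bounded on all $\cL_p$ and $L^p$, uniformly in $R$ and $n$.

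Fix $s$, $R$ and a function $h$ with $\hat h\in C_c^\infty$. Then
\begin{equation}\label{prodlim}
\begin{split}
\langle h,\overline{\Pi_Rv_n}\star_n\Pi_Rv_n\rangle&\to\langle h,|\Pi_Rv|^2\rangle,\\
\langle h,\Pi_Rv_n\star_n\bar v_n\star_n\Pi_Rv_n\rangle&\to\langle h,(\Pi_Rv)^2\bar v\rangle .
\end{split}
\end{equation}
Indeed, each left-hand side pairs a tensor product of copies of $\hat v_n$ and its conjugate, which converges weakly in $L^2$, with a kernel of fixed compact support, which converges in $L^2$. The first line and Fatou's lemma give $\|\Pi_Rv\|_{L^4(I\times\R^2)}\le CA$ for all $R$. Hence $v\in L^4$.

Now test \eqref{duh} against $D_{\lambda_n}Wh$. With $\zeta_n(t)=U(t)D_{\lambda_n}Wh$, the nonlinear term is $\int\Tr(\zeta_n^*N(\phi_n))\,dt$, taken over a subinterval of $\lambda_n^2I$. We have
\[
\|\zeta_n\|_\op\le C\lambda_n^{-1}\|\hat h\|_{L^1},\qquad \|N(\phi_n)-F'(0)\phi_n\phi_n^*\phi_n\|_1\le C\|\phi_n\|_4^4 .
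\]
So only the cubic term contributes in the limit.

Estimate (B) also holds for Moyal products, in either order and with one factor conjugated. The reason is that the space-time Fourier transform of such a product is dominated by that of the ordinary product formed from $|\hat h_1|$ and $|\hat h_2|$. Combine this with Lemma~\ref{strich} and the Christ--Kiselev lemma \cite{CK}, by which an integral operator bounded from $L^{4/3}_t$ to $L^2_t$ remains bounded after restriction to $s<t$. We obtain
\[
\|\zeta_n^*\,(1-\Pi_R)\phi_n\|_{L^2(\lambda_n^2I;\cH)}+\|((1-\Pi_R)\phi_n)\,\zeta_n^*\|_{L^2(\lambda_n^2I;\cH)}\le C_{A,h}R^{-1/2}.
\]
In $\int\Tr(\zeta_n^*\phi_n\phi_n^*\phi_n)\,dt$ we may therefore replace both unstarred factors by $\Pi_R\phi_n$, with an error $O(R^{-1/2})$ uniformly in $n$. Let $n\to\infty$, using the second line of \eqref{prodlim} and dominated convergence in $s$. Then let $R\to\infty$. This gives the integral equation tested against $h$, and such $h$ are dense.
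\end{proof}

\begin{proof}[Proof of Proposition~\ref{weakprop}]
In the manner of \cite{B99}, divide $[0,\infty)$ into intervals $I_n^k=[a_n^k,a_n^{k+1}]$, $k\ge1$, with $a_n^1=0$ and $\|\phi_n\|_{Y(I_n^k)}=\eta_0(K)$. Lemmas~\ref{stab}a) and~\ref{conc} give $\Gamma_n^k\in\cG$ with
\begin{equation}\label{bubble}
t(\Gamma_n^k)\in I_n^k,\qquad1\le\lambda(\Gamma_n^k)^2\le|I_n^k|/c,\qquad|\langle\Gamma_n^kP_0,\tilde\phi_n(a_n^k)\rangle|\ge c,
\end{equation}
where $c>0$ is independent of $n$ and $k$. From now on we pass to diagonal subsequences without comment. In particular, any two sequences $(\Gamma_n^k)_n$ and $(\Gamma_n^l)_n$ are either equivalent or orthogonal. This divides the indices $k$ into classes.

\emph{Step 1: each class has a limit.}
Fix a class and an index in it. If the corresponding scales are bounded, so are the modulation parameters, by \eqref{bubble} and the bound in $\cE$. We then represent the class by the equivalent sequence $\Gamma_n=U(-t_n)\tau_{z_n}$ with the same times. Otherwise $d=1$ and the scales tend to infinity, and we keep the sequence as the representative $\Gamma_n$. Write $t_n\ge0$ and $\lambda_n$ for its time and scale, and set
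\[
w_n(s)=\Gamma_n^{-1}\tilde\phi_n(t_n+\lambda_n^2s),\qquad s_n^l=\frac{a_n^l-t_n}{\lambda_n^2}\to s^l\in[-\infty,\infty],\qquad J=\bigcup_l\,[s^1,s^l].
\]
By \eqref{bubble}, $J$ contains a real interval of positive length.

Let $\hat h\in C_c^\infty$ and $[s,s']\subset[s_n^1,s_n^l]$. Equation \eqref{duh}, H\"older's inequality and \eqref{band} give
\[
|\langle Wh,w_n(s')-w_n(s)\rangle|\le C_{l,h}\|e^{-it\Delta}h\|_{L^4([s,s']\times\R^{2d})}.
\]
For $d=1$ we have used here the scale invariance of the $L^4$ norm. This is equicontinuity on the compactified line. So there is a weakly continuous $w:J\to\cH$ such that $w_n(s_n)\rightharpoonup w(s)$ whenever $s_n\to s$ and $s_n\in[s_n^1,s_n^l]$ for a fixed $l$.

If $\lambda_n=1$, then $U(s)w_n(s)=\tau_{-z_n}\phi_n(t_n+s)$. By Lemma~\ref{weakflow}, these converge weakly to a solution $\psi$. By Fatou's lemma, $\psi\in Y([s^1,s^l])$ for every $l$. Thus $w=\tilde\psi$ on $J$, including any infinite endpoints that belong to $J$.

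If $\lambda_n\to\infty$, we remove the other parameters of $\Gamma_n$ by the symmetries of Section~\ref{secdecay} and apply Lemma~\ref{large}. In the interior of $J$, the symbol of $U(s)w(s)$ then solves the classical equation. By (C) and weak continuity, $w$ extends to a norm continuous function on $[-\infty,\infty]$.

In both cases $\|w(s)\|_2$ is constant on $J$.

\emph{Step 2: there are finitely many classes.}
For $k$ in the class, put $\gamma_k=\lim_n\Gamma_n^{-1}\Gamma_n^k$. Then \eqref{bubble} yields
\begin{equation}\label{bubblelim}
t(\gamma_k)\in[s^k,s^{k+1}],\qquad s^{k+1}-s^k\ge c\lambda(\gamma_k)^2,\qquad|\langle\gamma_kP_0,w(s^k)\rangle|\ge c .
\end{equation}
Hence $w(s^1)$, which is the weak limit of $\Gamma_n^{-1}\phi_n(0)$, has norm at least $c$. Representatives of different classes are orthogonal. By Bessel's inequality there are at most $K^2/c^2$ classes, so one of them is infinite.

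\emph{Step 3: the limit of an infinite class does not scatter.}
Suppose that $w(J)$ is precompact for such a class. The last inequality in \eqref{bubblelim} then confines the $\gamma_k$ to a compact subset of $\cG$. By the first two conditions, infinitely many non-overlapping intervals $[s^k,s^{k+1}]$ meet a fixed bounded set and have lengths bounded below. This is impossible.

So $w(J)$ is not precompact. By Step~1 we must be in the case $\lambda_n=1$, and $\psi$ does not scatter forward. If $t_n\to\infty$, then $s^1=-\infty$ and $\psi$ scatters backward. If $t_n$ converges, we replace it by $0$ and translate $\psi$ in time.
\end{proof}

\section{A virial inequality and asymptotic completeness}\label{secvirial}

In this section $F$ is repulsive. It is convenient to work with the following operators on $L^2(\R^d)\oplus L^2(\R^d)$:
\[
\Phi=\begin{pmatrix}0&\phi\\\phi^*&0\end{pmatrix},\qquad\mathcal J=\begin{pmatrix}-i&0\\0&i\end{pmatrix}.
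\]
Then $\Phi$ is self-adjoint, $\|\Phi\|_\op=\|\phi\|_\op$, and \eqref{nls} becomes $\dot\Phi=\mathcal J(\bD\Phi+f(\Phi))$. We use the real inner product $(A,B)=\re\Tr(A^*B)$.

\begin{lemma}\label{virial}
Let $b$ be a smooth real function, bounded together with its derivatives, with $0\le b'\le1$. If $\phi\in\cE$ and $\|\phi\|_\op\le r$, then
\[
\big(f(\Phi),\,b(X_j)\nabla_j\Phi+\tfrac12b'(X_j)\Phi\big)\ge-\kappa(r)\,\|\nabla_j\Phi\|_2\|\nabla_{j'}\Phi\|_2 .
\]
\end{lemma}

\begin{proof}
Write $b,b'$ for $b(X_j),b'(X_j)$. Take matrix elements in an orthonormal eigenbasis of $\Phi$, with eigenvalues $x_\alpha$. Since $\nabla_j\Phi$ is self-adjoint,
\begin{equation}\label{v1}
(f(\Phi),b\nabla_j\Phi)=\sum_{\alpha,\beta}\frac{f(x_\alpha)+f(x_\beta)}2\,b_{\beta\alpha}(\nabla_j\Phi)_{\alpha\beta}.
\end{equation}
On the other hand,
\begin{equation}\label{v2}
-\Tr(b'g(\Phi))=\sum_{\alpha,\beta}\frac{g(x_\alpha)-g(x_\beta)}{x_\alpha-x_\beta}\,b_{\beta\alpha}(\nabla_j\Phi)_{\alpha\beta},
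\end{equation}
where the quotient means $g'(x_\alpha)$ if $x_\alpha=x_\beta$. For $g(x)=x^n$ with $n\ge2$, this is the Leibniz rule combined with translation invariance of the trace. If $g(0)=g'(0)=0$, the quotient is at most $(|x_\alpha|+|x_\beta|)\sup_{[-r,r]}|g''|$ in modulus. Both sides of \eqref{v2} are therefore bounded by a constant times this supremum, and the general case follows by polynomial approximation of $g''$.

Subtract \eqref{v2} from \eqref{v1} and use $[b,\Phi]_{\beta\alpha}=(x_\alpha-x_\beta)b_{\beta\alpha}$. This gives the identity
\[
\big(f(\Phi),b\nabla_j\Phi+\tfrac12b'\Phi\big)=\Tr\Big(b'\big(\tfrac12\Phi f(\Phi)-g(\Phi)\big)\Big)+\sum_{\alpha,\beta}k(x_\alpha,x_\beta)\,[b,\Phi]_{\beta\alpha}(\nabla_j\Phi)_{\alpha\beta}.
\]
The trace is nonnegative, because $b'\ge0$ and $xf(x)-2g(x)=x^2F(x^2)-G(x^2)\ge0$. The sum is at most $\kappa(r)\|[b,\Phi]\|_2\|\nabla_j\Phi\|_2$ in modulus. In a representation in which $X_j$ is a coordinate, the commutator with $b$ multiplies the integral kernel by $b(x)-b(y)$. Hence $\|[b,\Phi]\|_2\le\|[X_j,\Phi]\|_2=\|\nabla_{j'}\Phi\|_2$.
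\end{proof}

Call a solution in $\cE$ \emph{compact} if every sequence $\phi(t_n)$, $t_n\ge0$, has a subsequence that converges in $\cE$ after suitable translations $\tau_{z_n}$.

\begin{lemma}\label{rigid}
If $\kappa(r)<1$, then every compact solution with $\sup_{t\ge0}\|\phi(t)\|_\op\le r$ is zero.
\end{lemma}

\begin{proof}
Suppose $\phi\ne0$. A Galilean transform preserves the hypotheses, so we may assume that the momenta vanish. This means $(\mathcal J\nabla_j\Phi,\Phi)=0$ for all $j$. Compactness and conservation of mass give $\inf_{t\ge0}\|\nabla\Phi(t)\|_2>0$.

Let $b(x)=R\tanh(x/R)$. For $y\in\R^{2d}$ write $b_j=b(X_j-y_j)$, and similarly for the derivatives of $b$. Define
\[
m_j=(\Phi,b_j\Phi),\qquad p_j=(\mathcal J\nabla_j\Phi,b_j'\Phi),\qquad Z=\sum_j(\mathcal J\nabla_j\Phi,b_j\Phi).
\]
The maps $B_j=b_j\nabla_j+\frac12b_j'$ are skew-symmetric and commute with $\mathcal J$, and $Z=\sum_j(\mathcal JB_j\Phi,\Phi)$. Also $(\mathcal Jf(\Phi),b_j\Phi)=0$, because $\mathcal Jb_j$ is skew-adjoint and $\Phi f(\Phi)$ is self-adjoint. At fixed $y$, the equation and \eqref{comm} therefore give
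\[
\partial_tm_j=2p_j,\qquad
\tfrac12\partial_tZ=\sum_j\Big[(\nabla_j\Phi,b_j'\nabla_j\Phi)-\tfrac14(\Phi,b_j'''\Phi)+(f(\Phi),B_j\Phi)\Big].
\]
To justify this, apply $\mathbf 1_{[0,L]}(\bD)$ to the equation, integrate in time, and let $L\to\infty$. Only first derivatives occur in the result, and $\phi\in C(\R;\cE)$.

As a function of $y_j$, the quantity $m_j$ changes sign and has derivative $-(\Phi,b_j'\Phi)<0$. So the condition $m_j=0$ defines a $C^1$ function $y_j(t)$, with $\dot y_j=2p_j/(\Phi,b_j'\Phi)$. Along $y(t)$, Lemma~\ref{virial} gives
\begin{equation}\label{Zdot}
\frac12\frac{dZ}{dt}\ge\sum_j\left[(\nabla_j\Phi,b_j'\nabla_j\Phi)-\frac{p_j^2}{(\Phi,b_j'\Phi)}\right]-\kappa(r)\|\nabla\Phi\|_2^2-CR^{-2}.
\end{equation}

We claim that $\|(1-b_j')\Phi\|_2+\|(1-b_j')\nabla_j\Phi\|_2\to0$ as $R\to\infty$, uniformly in $t\ge0$. Take sequences $R_n\to\infty$ and $t_n\ge0$. By compactness and translation covariance, we may assume that $\Phi(t_n)$ converges in the energy norm to a nonzero limit. We may also assume that $y_j(t_n)/R_n\to\ell\in[-\infty,\infty]$. Then $b_j/R_n\to-\tanh\ell$ strongly, and $m_j=0$ forces $\ell=0$. Hence $b_j'\to1$ strongly, and the claim follows.

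Since the momenta vanish, the claim implies that $p_j\to0$ uniformly. For a large fixed $R$, inequality \eqref{Zdot} now gives $dZ/dt\ge c>0$ for all $t\ge0$. This contradicts $|Z|\le CR$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Let $\mathcal K$ be the set of solutions in $\cE$ that satisfy $\sup_{t\ge0}\|\phi(t)\|_\op\le r$ and do not scatter forward. By time translation and Theorem~\ref{th2}b), part a) amounts to $\mathcal K=\emptyset$.

Suppose otherwise, and consider the conserved quantity
\[
Q(\phi)=\|\phi\|_\cE^2+\Tr G(\phi^*\phi).
\]
Both terms are nonnegative and weakly lower semicontinuous on $\cE$. For the second term, this follows from Lemma~\ref{weakflow} and Fatou's lemma. The bound on the operator norm also passes to weak limits. Proposition~\ref{weakprop}, applied to a minimizing sequence, thus produces a minimizer $\psi$ of $Q$ on $\mathcal K$.

Let $s_n\to\infty$, and apply the proposition to $\psi(s_n+\cdot)$. We obtain $\psi'\in\mathcal K$ with
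\[
\tau_{-z_n}\psi(s_n+t_n)\rightharpoonup\psi'(0).
\]
Minimality gives $Q(\psi')=Q(\psi)$. So both terms of $Q$ converge, and the convergence is strong in $\cE$. If $\psi'$ scattered backward, Lemma~\ref{stab}b) would bound $\|\psi\|_{Y((-\infty,s_n+t_n])}$ uniformly in $n$, and $\psi$ would scatter forward. Therefore $t_n=0$. Together with continuity on bounded time intervals, this shows that $\psi$ is compact. Lemma~\ref{rigid} gives $\psi=0$, a contradiction. This proves a).

If $E(\phi)<G(r^2)$, then $G(\|\phi(t)\|_\op^2)<G(r^2)$ for all $t$, and so $\|\phi(t)\|_\op<r$. By a) and time reversal, $\phi$ scatters in both directions. Finally, $E(\Omega_\pm\phi_\pm)=\|\nabla\phi_\pm\|_2^2$, because the convergence holds in $\cE$ and $\Tr G(\phi^*\phi)\le C\|\phi\|_\op^2\|\phi\|_2^2\to0$. This proves b).
\end{proof}

\section{Periodic solutions in the diagonal case}\label{secdiag}

To prove Theorem~\ref{th4} we construct the solution first and read off $F$ afterwards. Inverse constructions of this type are known for other lattice equations; see \cite{FZK}. The difficulty here is to make $F$ real and monotone.

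Let $P_n$ be the projection onto the eigenspace $\sum_ka_k^*a_k=n$, and let $m_n=\binom{n+d-1}{d-1}$ be its rank. On operators $\sum_nu_nP_n$, the operator $\frac12\bD$ acts by
\[
(Hu)_n=(2n+d)u_n-nu_{n-1}-(n+d)u_{n+1}.
\]
Thus, for $\Lambda>0$, the function $\phi(t)=\sqrt\Lambda\sum_nu_n(2t)P_n$ solves \eqref{nls} provided
\begin{equation}\label{lattice}
i\dot u_n=(Hu)_n+V_nu_n
\end{equation}
holds with $2V_n=F(\Lambda\rho_n)$, where $\rho_n=|u_n|^2$.

Given nowhere vanishing functions $u_n$, we regard \eqref{lattice} as the definition of $V_n$. Since $m_n(n+d)=m_{n+1}(n+1)$, the function $V_n$ is real if and only if
\begin{equation}\label{cont}
m_n\dot\rho_n=j_{n-1}-j_n,\qquad\text{where }\ j_n=2m_n(n+d)\im(\bar u_nu_{n+1}),\quad j_{-1}=0 .
\end{equation}

Fix $\nu=d+2$. All $u_n$ below are smooth, $2\pi/\nu$-periodic, and satisfy $u_n(-t)=\overline{u_n(t)}$. Then $j_n$ is odd and $\rho_n$ is even, and $V_n$ is even whenever it is real. A smooth even periodic function $A$ is a smooth function of $c=\cos\nu t\in[-1,1]$. Moreover $|dA/dc|\le C\|A\|_{C^2}$, since $\dot A$ vanishes at the zeros of $\sin\nu t$. We call the site $n$ \emph{monotone} if $V_n$ is real and
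\[
\frac{d\rho_n}{dc}\,\frac{dV_n}{dc}>0\qquad\text{on }[-1,1].
\]
At such a site, $V_n$ is a smooth function of $\rho_n$ with positive derivative. This property survives real, even, $C^2$-small perturbations of $\rho_n$ and $V_n$.

Our solution has a rapidly rotating core on the sites $0,1$ and a small tail containing only negative frequencies. On the sites $2,\dots,11$ the potential is constant, and the rapid component decays until the tail dominates. What remains of it is absorbed on the sites $12,\dots,15$.

\begin{proof}[Proof of Theorem~\ref{th4}]
\emph{Step 1: the tail.}
The sequence $e_n(s)=s^n(1+s)^{-n-d}$ satisfies $\partial_se=-He$ and $e_n(0)=\delta_{n0}$. Hence, for $\omega>0$,
\[
q_n(\omega)=\int_0^\infty e^{-\omega s}e_n(s)\,ds
\]
satisfies $(Hq)_n=-\omega q_n$ for $n\ge1$. It is positive, strictly decreasing in $n$ and in $\omega$, and decays faster than any power of $n$. The functions
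\[
\ell_n^0(t)=q_n(\nu)e^{i\nu t}+\delta_0\,q_n(2\nu)e^{2i\nu t}
\]
solve \eqref{lattice} with $V_n=0$ for $n\ge1$. Fix $\delta_0\in(0,1)$ so small that the following holds for $\ell=\ell^0$ and $1\le n\le16$:
\begin{itemize}
\item[$(*)$] the ranges of $|\ell_n|^2$ are disjoint and descend as $n$ increases; $d|\ell_n|^2/dc>0$; and $\re(\bar\ell_n\ell_{n+1})>0$.
\end{itemize}
For $n\ge16$ we have $0<|\ell_n^0|\le\max|\ell_{16}^0|$.

Choose a smooth nondecreasing $\beta$ that equals $0$ near $[0,\max|\ell^0_{16}|^2]$, equals $1$ near $[\min|\ell^0_{11}|^2,\infty)$, and has positive derivative on the ranges of $|\ell_n^0|^2$ for $12\le n\le15$. For $\gamma>0$, set $\ell_n=\ell_n^0$ for $n\ge15$. Then determine $\ell_{14},\dots,\ell_1$ successively by solving
\[
i\dot\ell_n=(H\ell)_n+\gamma\beta(|\ell_n|^2)\ell_n,\qquad n=15,\dots,2,
\]
for $\ell_{n-1}$. As $\gamma\to0$, we have $\ell_n\to\ell_n^0$ in $C^\infty$.

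Fix $\gamma<\delta/8$ sufficiently small. Then $(*)$ still holds. The potential equals $\gamma$ on the sites $2,\dots,11$ and $0$ on the sites $n\ge16$. The sites $12,\dots,15$ are monotone, and their potentials have disjoint descending ranges inside $(0,\gamma)$.

\emph{Step 2: the rapid component.}
For large $\omega$, let $\sigma_n(\omega)$, $1\le n\le12$, solve
\[
(H\sigma)_n=(\omega-\gamma)\sigma_n\quad(2\le n\le11),\qquad\sigma_1=1,\quad\sigma_{12}=0 .
\]
Downward recursion shows that $\sigma_n/\sigma_{11}$ is a real polynomial in $\omega$ of degree $11-n$. Hence $|\sigma_n|\asymp\omega^{1-n}$ for $n\le11$.

Let $K$ be a large integer; all asymptotic notation below refers to $K\to\infty$. Put $\eta=K^{-2}$ and $\epsilon=K^{-13/2}$, and define
\begin{align*}
u_n&=\sigma_n(K\nu)e^{-iK\nu t}+\eta\,\sigma_n((K+1)\nu)e^{-i(K+1)\nu t}+\epsilon\ell_n, &&1\le n\le12,\\
u_n&=\epsilon\ell_n,&&n\ge15 .
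\end{align*}
By linearity, $V_n=\gamma$ for $2\le n\le11$. Also $V_n=0$ for $n\ge16$. Uniformly in $t$,
\begin{equation}\label{sizes}
|u_n|\asymp K^{1-n}\gg\epsilon\quad(1\le n\le7),\qquad u_n=\epsilon(\ell_n+o(1))\quad(8\le n\le11).
\end{equation}
Moreover $u_{12}=\epsilon\ell_{12}$, and
\begin{equation}\label{eleven}
\|\epsilon^{-1}u_{11}-\ell_{11}\|_{C^3}=O(K^{13/2-10+3})=o(1).
\end{equation}
It remains to define $u_{13}$, $u_{14}$ and $u_0$.

\emph{Step 3: the sites $12,\dots,15$.}
In this step we divide all $u_n$ by $\epsilon$, which does not affect the $V_n$. The currents $j_{11}$ and $j_{15}$ are already determined. Condition \eqref{cont} at $n=12$ and $n=15$ then prescribes the odd periodic functions $j_{12}$ and $j_{14}$. Put
\[
\mu(t)=m_{13}|\ell_{13}(0)|^2+m_{14}|\ell_{14}(0)|^2+\int_0^t(j_{12}-j_{14}),
\]
which is even and periodic. By \eqref{eleven}, the functions $j_{12}$, $j_{14}$ and $\mu$ are within $o(1)$ in $C^3$ of the corresponding functions for $\ell$.

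For $x$ near $|\ell_{13}(t)|^2$, define $u_{13}$ and $u_{14}$ by the prescribed values of $j_{12}$ and $j_{14}$ together with
\[
|u_{13}|^2=x,\qquad m_{14}|u_{14}|^2=\mu-m_{13}x,\qquad\re(\bar u_{12}u_{13})>0,\qquad\re(\bar u_{14}u_{15})>0 .
\]
By $(*)$, this determines them as smooth functions of $(t,x)$. Condition \eqref{cont} at $n=13$ and $n=14$ now reduces to the single equation
\[
m_{13}\dot x=j_{12}(t)-j_{13}(t,x).
\]
Its right-hand side is odd and periodic in $t$. It is a $C^3$-small perturbation of an equation solved by $|\ell_{13}|^2$. The solution with $x(0)=|\ell_{13}(0)|^2$ therefore exists on $[-\pi/\nu,\pi/\nu]$ and is $C^3$-close to $|\ell_{13}|^2$. By uniqueness it is even, and hence it extends to a periodic solution.

The resulting $V_{12},\dots,V_{15}$ are real and within $o(1)$ in $C^2$ of the potentials of Step~1. For large $K$ these four sites are thus monotone, and the ordering of the ranges of their densities and potentials persists.

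\emph{Step 4: the core.}
Define $\Lambda>0$ and $B>1$ by
\[
F_0(\Lambda)=2(K\nu-d-1),\qquad F_0(\Lambda B^2)=2K\nu .
\]
Since $sF_0'(s)\asymp F_0(s)$ for large $s$, we have $\Lambda=O(K)$ and $B-1\asymp K^{-1}$. Put $u_0=wu_1$, where $w$ is determined by $\re w>0$ and
\begin{equation}\label{core}
\im w=-\im\frac{i\dot u_1+(1+d)u_2}{u_1},\qquad|w|^2\rho_1=B^2+d-d\rho_1-\int_0^tj_1 .
\end{equation}
The expansions below show that such a $w$ exists. From \eqref{lattice},
\[
V_1=\frac{i\dot u_1}{u_1}-2-d+w+(1+d)\frac{u_2}{u_1},\qquad V_0=\frac{i\dot u_1}{u_1}+\frac{i\dot w}w-d+\frac dw .
\]
The first condition in \eqref{core} makes $V_1$ real. The second gives $\dot\rho_0+d\dot\rho_1=-j_1$, so $V_0$ is real by \eqref{cont}.

Let $\sigma=\sigma_2(K\nu)=O(K^{-1})$. Since $\epsilon K^4=o(\eta)$, we have, in $C^4$,
\[
e^{iK\nu t}u_1=1+\eta e^{-i\nu t}+o(\eta),\qquad e^{iK\nu t}u_2=\sigma+o(\eta).
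\]
With errors $o(\eta)$ in $C^3$, it follows that $u_2/u_1\approx\sigma$, $j_1\approx0$, and
\begin{gather*}
\frac{i\dot u_1}{u_1}\approx K\nu+\eta\nu e^{-i\nu t},\qquad\rho_1\approx1+2\eta c,\qquad\rho_0\approx B^2-2d\eta c,\\
w\approx B-(d+1)\eta c+i\eta\nu\sin\nu t .
\end{gather*}
With errors $o(\eta)$ in $C^2$, we therefore obtain
\begin{align*}
V_1&\approx K\nu-2-d+B+(1+d)\sigma+(\nu-d-1)\,\eta c,\\
V_0&\approx K\nu-d+d/B+\big(\nu-\nu^2+d(d+1)\big)\,\eta c .
\end{align*}
For $\nu=d+2$, the coefficients of $\eta c$ are $1$ and $-2(d+1)$. Their signs agree with those in $\rho_1$ and $\rho_0$, so both sites are monotone.

Since $B-1\gg\eta$, the range of $\rho_0$ lies above that of $\rho_1$. Furthermore $V_1=K\nu-d-1+o(1)$ and $V_0=K\nu+o(1)$. As $K\eta\to0$, this gives
\begin{equation}\label{close}
2V_n-F_0(\Lambda\rho_n)=o(1),\qquad n=0,1 .
\end{equation}

\emph{Step 5: the interaction.}
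Define $F$ on the following disjoint compact intervals, which are listed in increasing order by \eqref{sizes} and Steps~3 and~4:
\begin{itemize}
\item $F=0$ on $[0,\Lambda\max\rho_{16}]$, which contains the ranges of $\Lambda\rho_n$ for all $n\ge16$;
\item $F(\Lambda\rho_n)=2V_n$ on the range of $\Lambda\rho_n$, for $n=15,14,13,12$;
\item $F=2\gamma$ on the smallest interval containing the ranges of $\Lambda\rho_{11},\dots,\Lambda\rho_2$;
\item $F(\Lambda\rho_n)=2V_n$ on the range of $\Lambda\rho_n$, for $n=1,0$.
\end{itemize}
On each interval $F$ is smooth, and is either constant or has positive derivative. Its values increase strictly from one interval to the next. All but the last two intervals lie in $[0,C/K]$, where $F_0=o(1)$ and $0\le F\le2\gamma$. Together with \eqref{close}, this gives $|F-F_0|<\delta/2$ on all the intervals when $K$ is large.

On each bounded gap, interpolate by an increasing affine function of $F_0$. Beyond the last interval, continue by $F_0$ plus a constant. This preserves monotonicity and the bound $|F-F_0|<\delta/2$. Smoothing the corners from within the gaps gives a smooth nondecreasing $F$ with $|F-F_0|\le\delta$.

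The function $\phi(t)=\sqrt\Lambda\sum_nu_n(2t)P_n$ is a nonzero periodic solution of \eqref{nls}. Its symbol is a Schwartz function, because the $u_n$ decay rapidly in $n$. Its operator norm does not tend to zero, so it scatters in neither direction.
\end{proof}

\begin{remark}
The function $F$ just constructed vanishes near $0$ and agrees with a polynomial near infinity. For $d=1$, the classical equation with the same $F$ is therefore asymptotically complete in $H^1(\R^2)$ by \cite{Nak}. The failure of completeness is thus caused by the Moyal product.
\end{remark}

\end{document}
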